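\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Finite vertex-stabilisers and polynomial growth]{Finding a transitive group with finite vertex-stabilisers in a graph of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Trofimov, a vertex-transitive graph of polynomial growth acquires a transitive virtually nilpotent group with finite vertex-stabilisers once suitable finite blocks have been contracted. We show that no contraction is needed: the graph itself admits such a group.

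We then prove that a vertex-transitive graph of polynomial growth has only finitely many symmetrical extensions with blocks of a given size. For the $d$-dimensional grid this solves the finiteness problem studied by Trofimov and by Neganova and Trofimov. We also prove that all these graphs are local-to-global rigid. The three results hold more generally with polycyclic groups in place of nilpotent ones.
\end{abstract}

\maketitle

\section{Introduction}

Our results concern the following family $\mathcal{P}$. Graphs are simple, groups act on the left, and symmetric groups carry the topology of pointwise convergence.

\begin{definition}\label{def:P}
A closed subgroup $G$ of $\Sym(\Omega)$ with finitely many orbits is of \emph{polycyclic type} if it preserves a partition of $\Omega$ into finite blocks, on which it induces a virtually polycyclic group with finite stabilisers. We write $(\Gamma,G)\in\mathcal{P}$ if $\Gamma$ is a connected locally finite graph and $G\leq\Aut(\Gamma)$ is of polycyclic type on $V\Gamma$.
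\end{definition}

The main source of such pairs is a theorem of Trofimov.

\begin{theorem}[{\cite[Theorem~2]{Tr84}; see also~\cite[Theorem~2.17]{Mo}}]\label{thm:trofimov}
Let $G$ act vertex-transitively on a connected locally finite graph of polynomial growth. Then $G$ preserves a partition of the vertices into finite blocks, on which it induces a finitely generated virtually nilpotent group with finite stabilisers.
\end{theorem}

This describes the quotient graph. The kernel of the action on the blocks can be uncountable and need not have a complement, and our aim is to describe the graph itself. We need two more notions.

\begin{definition}
A connected graph $\Gamma$, together with a partition $\sigma$ of $V\Gamma$ into sets of size $q$, is a \emph{symmetrical $q$-extension} of a graph $\Sigma$ if $\Gamma/\sigma\cong\Sigma$ and $\sigma$ is invariant under some vertex-transitive subgroup of $\Aut(\Gamma)$.

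A vertex-transitive graph $\Gamma$ is \emph{local-to-global rigid} if, for some $r$, it covers every connected graph all of whose balls of radius $r$ are isomorphic, as rooted graphs, to those of $\Gamma$.
\end{definition}

Our main results are Theorems~\ref{thm:lattice},~\ref{thm:finite} and~\ref{thm:rigid}.

\begin{theorem}\label{thm:lattice}
Let $(\Gamma,G)\in\mathcal{P}$ and let $\Delta$ be a finite set of vertices. Then $G$ has subgroups $N\trianglelefteq H$ such that
\begin{description}
\item[$(1)$] $N$ is torsion-free, polycyclic and semiregular, has finitely many orbits, and acts faithfully on the set of blocks;
\item[$(2)$] $H$ has finite vertex-stabilisers and $|H:N|$ is finite;
\item[$(3)$] every element of $G$ agrees on $\Delta$ with an element of $H$.
\end{description}
\end{theorem}

If $\Delta$ meets every $G$-orbit, then $H$ has the same orbits as $G$. Enlarging $\Delta$, we can also make $H$ inherit the local action of $G$, or its $s$-arc-transitivity for a given $s$.

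\begin{theorem}\label{thm:finite}
Let $\Sigma$ be vertex-transitive with $(\Sigma,\Aut(\Sigma))\in\mathcal{P}$, and let $q\geq1$. Up to isomorphisms respecting the partitions, $\Sigma$ has only finitely many symmetrical $q$-extensions.
\end{theorem}

\begin{theorem}\label{thm:rigid}
If $\Gamma$ is vertex-transitive and $(\Gamma,\Aut(\Gamma))\in\mathcal{P}$, then $\Gamma$ is local-to-global rigid.
\end{theorem}

The last step in the proof of Theorem~\ref{thm:lattice} comes from Praeger, Spiga and Verret~\cite[Section~2]{PSV}. They showed that the vertex-stabilisers of a group acting on a finite connected graph are bounded as soon as some normal subgroup has few orbits and small stabilisers. In their work the normal subgroup is found in the socle. Our group $G$ may have no such normal subgroup, so we construct $N$ first, take $H$ to be its normaliser, and show that $N$ can be chosen so that $H$ is large. As in~\cite{PSV}, direct powers of a non-abelian simple group are treated by splitting them into diagonal subgroups.

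\subsection{Application of Theorems~\ref{thm:lattice},~\ref{thm:finite} and~\ref{thm:rigid} to graphs of polynomial growth}

\begin{proposition}\label{prop:growth}
Let $\Gamma$ be a connected locally finite graph of polynomial growth, and let $G\leq\Aut(\Gamma)$ be closed with finitely many orbits. Then $(\Gamma,G)\in\mathcal{P}$, with blocks on which $G$ induces a virtually nilpotent group.
\end{proposition}

\begin{proof}
Let $\mathcal{O}$ be an orbit, and let every vertex be within distance $m$ of $\mathcal{O}$. Joining the vertices of $\mathcal{O}$ at distance at most $2m+1$ gives a graph to which Theorem~\ref{thm:trofimov} applies. Let $K$ be the kernel of $G$ on the resulting blocks. By local finiteness, all $K$-orbits on $V\Gamma$ are finite and any two vertex-stabilisers are commensurable. So every vertex-stabiliser has finite image in $G/K$, and the $K$-orbits are the required blocks.
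\end{proof}

\begin{corollary}\label{cor:growth}
Let $\Gamma$ be a connected locally finite vertex-transitive graph of polynomial growth.
\begin{description}
\item[$(1)$] Some finitely generated virtually nilpotent group of automorphisms of $\Gamma$ is vertex-transitive with finite stabilisers.
\item[$(2)$] For every $r$, the graph $\Gamma$ covers a finite vertex-transitive graph with the same balls of radius $r$.
\item[$(3)$] $\Gamma$ is local-to-global rigid and has finitely many symmetrical $q$-extensions for each $q$.
\end{description}
Moreover, there are only countably many such graphs $\Gamma$.
\end{corollary}

The next consequence also applies to finite graphs.

\begin{corollary}\label{cor:cover}
Fix $c,e>0$. Let $\mathcal{F}$ be the family of connected vertex-transitive graphs, finite or infinite, whose balls of radius $r$ have at most $cr^e$ vertices for all $r\geq1$. Then finitely many members of $\mathcal{F}$ suffice to cover every member of $\mathcal{F}$.
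\end{corollary}

\subsection{Periodicity, symmetrical extensions and rigidity}

Seifter and Trofimov~\cite{ST} proved in 1997 that a graph of quadratic growth whose automorphism group has finitely many orbits admits a group $\Z^2$ with finitely many orbits. Theorem~\ref{thm:lattice}~$(1)$ and Proposition~\ref{prop:growth} extend this to every degree of growth. We know of no earlier proof of this extension, or of Corollary~\ref{cor:growth}~$(1)$. The finitary form of Theorem~\ref{thm:trofimov}, due to Tessera and Tointon~\cite{TT}, again concerns a quotient graph.

Symmetrical extensions were studied by Trofimov~\cite{Tr12} and by Neganova and Trofimov~\cite{NT}, with particular attention to the following question.

\medskip
\noindent\textbf{Finiteness Problem. }\emph{Does the $d$-dimensional grid have only finitely many symmetrical $q$-extensions, for all $d$ and $q$?}
\medskip

Several cases are settled in~\cite{NT}, where it is also shown that a locally finite graph can have infinitely many symmetrical extensions by a fixed finite graph. Trofimov~\cite{Tr14} settled the case $q=2$, and Kostousov~\cite{Ko} investigated the $2$-extensions of the $3$-dimensional grid in detail. To our knowledge the general case has remained open. Corollary~\ref{cor:growth}~$(3)$ gives a positive answer.

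Local-to-global rigidity goes back to Benjamini and Georgakopoulos (see~\cite{Ge}), and was proved for grids by Benjamini and Ellis~\cite{BE}. De la Salle and Tessera~\cite{dlST} proved it for large-scale simply connected vertex-transitive graphs with finite vertex-stabilisers, and hence for Cayley graphs of torsion-free groups of polynomial growth. They also showed that it fails for some Cayley graphs of finitely presented groups. Corollary~\ref{cor:growth}~$(3)$ removes every assumption on stabilisers in the case of polynomial growth. The continuation of charts in Section~\ref{sec:rigid} follows their argument; the new step is to patch charts which agree only up to an infinite compact group.

Our proofs use compactness and give no explicit bounds.

\begin{problem}
Bound, explicitly in $d$ and $q$, the number of symmetrical $q$-extensions of the $d$-dimensional grid, and the least order of a vertex-stabiliser in a transitive group of such an extension.
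\end{problem}

\subsection{Structure of the paper}

Section~\ref{sec:bounded} adapts the result of~\cite{PSV} to infinite graphs. Section~\ref{sec:aux} establishes three properties of the compact groups which occur as kernels on the blocks. Theorems~\ref{thm:lattice},~\ref{thm:finite} and~\ref{thm:rigid} are proved in Sections~\ref{sec:lattice},~\ref{sec:finite} and~\ref{sec:rigid}, and the corollaries at the end of Section~\ref{sec:rigid}. Section~\ref{sec:examples} gives examples.

\section{Boundedness}\label{sec:bounded}

The following statement and its proof are those of~\cite[Section~2]{PSV}, specialised to a semiregular subgroup. We include the proof because our graphs are infinite.

\begin{lemma}\label{lem:psv}
Let $\Gamma$ be a connected graph with valencies at most $d$. Let $N\trianglelefteq H\leq\Aut(\Gamma)$, where $N$ is semiregular with $t$ orbits. Then $|H_\alpha|\leq d^{t-1}(dt)!$ for every vertex $\alpha$.
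\end{lemma}

\begin{proof}
Choose a maximal connected set $X\ni\alpha$ meeting each $N$-orbit at most once. If $X$ missed an orbit, some edge would join an orbit met by $X$ to one missed by $X$, and an $N$-translate of that edge would enlarge $X$. So $|X|=t$.

Let $S$ be the set of $n\in N$ which map some vertex of $X$ to a neighbour of a vertex of $X$. Semiregularity gives $|S|\leq dt$. The set $\langle S\rangle X$ is closed under adjacency, so it is $V\Gamma$, and hence $\langle S\rangle=N$.

The pointwise stabiliser of $X$ in $H$ has index at most $d^{t-1}$ in $H_\alpha$, and it permutes $S$ by conjugation. This action is faithful, because an element which centralises $N$ and fixes $X$ pointwise fixes every vertex.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

We use the following known facts about a polycyclic group $\Lambda$ and a prime $p$.

\begin{description}
\item[(F1)] $\Lambda$ is virtually torsion-free. Every subgroup is finitely presented and is an intersection of subgroups of finite index in $\Lambda$ (see~\cite{Segal}).
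\item[(F2)] The ring $\F_p\Lambda$ is left Noetherian~\cite{Hall54}.
\item[(F3)] In a finitely generated $\F_p\Lambda$-module, the submodules of finite index have zero intersection. This is due to Hall~\cite{Hall59} for nilpotent $\Lambda$, and to Jategaonkar~\cite{Ja} and Roseblade~\cite{Ro} in general.
\end{description}

By (F1), if $L_0\leq L\leq\Lambda$ and $|L:L_0|$ is finite, then some normal subgroup of finite index in $\Lambda$ meets $L$ inside $L_0$. An element of a group on which $\Lambda$ acts is \emph{periodic} if its $\Lambda$-orbit is finite. The first lemma is a standard kind of Artin--Rees argument.

\begin{lemma}\label{lem:module}
Let a polycyclic group $\Lambda$ act by continuous automorphisms on a compact abelian group $A$ of exponent dividing $p$. Suppose that the Pontryagin dual $M$ of $A$ is a finitely generated $\F_p\Lambda$-module. Then the periodic elements are dense in $A$. For $i\geq1$, each class in $H^i(\Lambda,A)$ restricts to zero on some subgroup of finite index.
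\end{lemma}

\begin{proof}
The annihilator of a submodule of finite index in $M$ is a finite invariant subgroup of $A$. So density follows from (F3).

By (F2), there is a resolution $\cdots\to M_1\to M_0\to M\to0$ by finitely generated free modules. Applying $\Hom(-,\F_p)$ resolves $A$ by modules which are coinduced, and hence acyclic, for every subgroup of $\Lambda$. A class in $H^i(\Lambda,A)$ is therefore represented by a $\Lambda$-invariant linear functional $\varphi$ on the image $U$ of $M_i$ in $M_{i-1}$. The class vanishes on $\Lambda_1\leq\Lambda$ if $\varphi$ extends to a $\Lambda_1$-invariant functional on $M_{i-1}$.

By (F3), the finite module $U/\ker\varphi$ embeds in a finite quotient of $M_{i-1}/\ker\varphi$. Extend $\varphi$ linearly to that quotient, and let $\Lambda_1$ be the kernel of the action of $\Lambda$ on it.
\end{proof}

\begin{definition}\label{def:shift}
Let $\Lambda$ be polycyclic and $P$ a finite group. A \emph{group shift} is a closed subgroup $K\leq P^\Lambda$ invariant under the action $(\lambda k)(u)=k(\lambda^{-1}u)$.

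Let $F\subseteq\Lambda$ be finite. An \emph{$F$-cocycle} is a family $(k_{uv})_{u,v\in\Lambda}$ of elements of $K$ such that $k_{uv}k_{vw}$ and $k_{uw}$ agree on $uF\cap vF\cap wF$, for all $u,v,w$. Such a family is \emph{$F$-trivial} if there are $k_u\in K$ such that $k_{uv}$ and $k_u^{-1}k_v$ agree on $uF\cap vF$, for all $u,v$.
\end{definition}

\begin{proposition}\label{prop:shift}
Every group shift $K\leq P^\Lambda$ has the following properties.
\begin{description}
\item[(P1)] The periodic elements are dense in $K$.
\item[(P2)] If $\Lambda_1$ has finite index in $\Lambda$ and $\Lambda'$ is a complement to $K$ in $K\rtimes\Lambda_1$, then some $K$-conjugate of $\Lambda'$ contains a subgroup of finite index in $\Lambda$.
\item[(P3)] For each finite $F\subseteq\Lambda$ there is a finite $F'\supseteq F$ such that every $F'$-cocycle is $F$-trivial.
\end{description}
\end{proposition}

For $\Lambda=\Z^d$, property (P1) is due to Kitchens and Schmidt~\cite{KS}, who also introduced Noetherian methods into the study of group shifts. In proving (P3) we may assume that $1\in F$. We begin with simple groups $P$.

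\begin{lemma}\label{lem:abelian}
Proposition~\ref{prop:shift} holds if $P=\F_p$.
\end{lemma}

\begin{proof}
Regard $P^\Lambda$ as the dual of $R=\F_p\Lambda$. The annihilator $J$ of $K$ is a left ideal, and the dual of $K$ is $R/J$. So (P1) and (P2) follow from Lemma~\ref{lem:module}, the latter with $i=1$ and with $\Lambda_1$ in place of $\Lambda$.

For (P3), use (F2) to choose generators $j_1,\ldots,j_m$ of $J$ and a finite generating set for the module of relations between them. Write each of the finitely many elements of $J$ supported on $F$ as a linear combination of translates $gj_i$. Let $F'$ contain $F$, the supports of the $j_i$, and the supports of all translates $gj_i$ occurring in these relations and expressions.

Given an $F'$-cocycle, define $a_u(z)=k_{zu}(z)$ for $z\in uF'$. Then $a_v-a_u=k_{uv}$ on $uF'\cap vF'$. Hence, for $j\in J$ supported on some $uF'$, the value $\langle a_u,j\rangle$ does not depend on the choice of $u$. This assigns a value to each $gj_i$.

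Each translate of a generating relation involves only elements supported on a single set $uF'$, so the values respect it. They therefore define a linear functional on $J$, which we extend to $a\in P^\Lambda$. By the choice of $F'$, we have $\langle a,j\rangle=\langle a_u,j\rangle$ for every $j\in J$ supported on $uF$. These $j$ form the annihilator of the restriction of $K$ to $uF$. So $a_u-a$ agrees on $uF$ with some $k_u\in K$, and $k_{uv}=k_v-k_u$ on $uF\cap vF$.
\end{proof}

\begin{lemma}\label{lem:nonabelian}
Proposition~\ref{prop:shift} holds if $P$ is non-abelian simple and $K$ projects onto $P$ in each coordinate.
\end{lemma}

\begin{proof}
Call two coordinates equivalent if the corresponding projections $K\to P$ have the same kernel. The classes are the left cosets of a subgroup $L\leq\Lambda$. By Scott's Lemma~\cite[p.~328]{Scott}, a subdirect subgroup of a finite power of $P$ is a direct product of full diagonal subgroups. Since $K$ is closed, it follows that $K=\prod_C T_C$, where $C$ runs over the classes, $T_C$ is supported on $C$, and evaluation at any point of $C$ is an isomorphism $T_C\to P$.

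\smallskip
\noindent\textsc{Claim 1. }(P1) holds.

\noindent Take finitely many classes. By (F1), there is a normal subgroup $\Lambda_2$ of finite index in $\Lambda$ such that these classes lie in distinct $\Lambda_2$-orbits, and the stabiliser in $\Lambda_2$ of each class $C$ centralises $T_C$. Any prescribed components at the chosen classes then extend to an element of $K$ fixed by $\Lambda_2$.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 2. }(P2) holds.

\noindent Let $\lambda'$ be the element of $\Lambda'$ lying over $\lambda\in\Lambda_1$. The group $\Lambda_1$ has finitely many orbits on the classes. By (F1), it has a normal subgroup $\Lambda_2$ of finite index such that, whenever $\lambda\in\Lambda_2$ fixes a class $C$, both $\lambda$ and $\lambda'$ centralise $T_C$.

Choose a representative $C_0$ of each $\Lambda_2$-orbit. For $\lambda\in\Lambda_2$ and $C=\lambda C_0$, conjugation by $\lambda$ and by $\lambda'$ give two isomorphisms $T_{C_0}\to T_C$. They depend only on $C$, and they differ by conjugation by an element $b_C\in T_C$. Thus $b=(b_C)_C\in K$ satisfies
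\[
b\lambda't\lambda'^{-1}b^{-1}=\lambda t\lambda^{-1}\qquad(\lambda\in\Lambda_2,\ t\in T_{C_0}).
\]
Applying this to $\lambda$ and to $\mu\lambda$ shows that, for $\mu\in\Lambda_2$, the elements $b\mu'b^{-1}$ and $\mu$ induce the same automorphism of $K$. They lie in the same coset of $K$, which has trivial centre, so they are equal.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 3. }(P3) holds.

\noindent Fix a finite presentation of $L$ with symmetric generating set $S$, and a word in $S$ for each element of $L\cap F^{-1}FF^{-1}F$. Let $W\subseteq L$ consist of $1$, the elements of $S$, and the prefixes of the relators and of these words. Put $F'=F^{-1}F\cup W^{-1}$.

Given an $F'$-cocycle, let $t_{uv}$ be the component of $k_{uv}$ in $T_L$. For each $z\in L$,
\begin{equation}\label{eq:local}
t_{uv}t_{vw}=t_{uw}\qquad\text{for all }u,v,w\in zF^{-1}F\cup zW.
\end{equation}
Label the arc $(u,us)$ of the Cayley graph of $L$ by $t_{u,us}$. By~\eqref{eq:local}, opposite arcs have inverse labels and the product along every relator is trivial. So there are $t_u\in T_L$, for $u\in L$, with $t_{u,us}=t_u^{-1}t_{us}$. Multiplying along the chosen words gives $t_{uv}=t_u^{-1}t_v$ whenever $u,v\in L$ and $u^{-1}v\in F^{-1}FF^{-1}F$.

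For any $u$ with $uF\cap L\neq\emptyset$, choose $\bar u\in uF\cap L$, with $\bar u=u$ if $u\in L$, and set $t_u=t_{\bar u}t_{\bar uu}$. If $z\in uF\cap vF\cap L$, then $u,v,\bar u,\bar v\in zF^{-1}F$. Hence~\eqref{eq:local} gives
\[
t_u^{-1}t_v=t_{u\bar u}\,t_{\bar u\bar v}\,t_{\bar vv}=t_{uv}.
\]
Take $t_u$ as the component of $k_u$ in $T_L$, with $t_u=1$ if $uF$ misses $L$. By translation the same $F'$ works for every other class, and this defines all components of the $k_u$.~$_\blacksquare$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
We use induction on $|P|$, and may assume that $K$ projects onto $P$ in each coordinate. The case $P=1$ is trivial. By Lemmas~\ref{lem:abelian} and~\ref{lem:nonabelian}, we may assume that $P$ has a proper non-trivial normal subgroup $M$. Let $K_1=K\cap M^\Lambda$, and let $\overline K\cong K/K_1$ be the image of $K$ in $(P/M)^\Lambda$. Both are group shifts to which induction applies. Compactness of $K$ gives the following.
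\begin{itemize}
\item[$(*)$] For each finite $F$ there is a finite $E\supseteq F$ such that every element of $K$ with values in $M$ on $E$ agrees on $F$ with an element of $K_1$.
\end{itemize}

For (P2), apply (P2) to $\overline K$. After conjugating $\Lambda'$, its part lying over some subgroup $\Lambda_2$ of finite index is a complement to $K_1$ in $K_1\rtimes\Lambda_2$. Now apply (P2) to $K_1$.

For (P1), note first that a periodic element of $\overline K$ has a periodic lift. Indeed, let $\Lambda_1$ be its stabiliser and $h$ any lift. Then $h\Lambda_1h^{-1}$ is a complement to $K_1$ in $K_1\rtimes\Lambda_1$. By (P2), some element of $K_1h$ centralises a subgroup of finite index in $\Lambda$.

Now let $k\in K$, let $F$ be finite, and take $E$ as in $(*)$. By (P1) for $\overline K$, there is a periodic $h\in K$ such that $h^{-1}k$ has values in $M$ on $E$. By $(*)$ and (P1) for $K_1$, the element $h^{-1}k$ agrees on $F$ with a periodic $l\in K_1$. Then $hl$ is periodic and agrees with $k$ on $F$.

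For (P3), let $F_1$ be given by (P3) for $K_1$ and $F$. Let $E$ be given by $(*)$ for $F_1$, put $F_2=F_1F_1^{-1}E$, and let $F'$ be given by (P3) for $\overline K$ and $F_2$. For an $F'$-cocycle $(k_{uv})$ there are then $k_u\in K$ such that $k'_{uv}=k_uk_{uv}k_v^{-1}$ has values in $M$ on $uF_2\cap vF_2$.

If $uF_1$ meets $vF_1$, then $uE\subseteq uF_2\cap vF_2$, so $k'_{uv}$ agrees on $uF_1$ with some $l_{uv}\in K_1$. For all other pairs put $l_{uv}=1$. The family $(l_{uv})$ is an $F_1$-cocycle in $K_1$, so $l_{uv}=l_u^{-1}l_v$ on $uF\cap vF$ for suitable $l_u\in K_1$. On that set, $k_{uv}=(l_uk_u)^{-1}(l_vk_v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

\begin{notation}\label{not:K}
Let $G\leq\Sym(\Omega)$ be of polycyclic type, let $K$ be its kernel on the blocks, and put $Q=G/K$. The group $K$ is compact. It is also open: block stabilisers in $Q$ are finite, so some finite set of blocks has trivial joint stabiliser in $Q$.

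A \emph{virtual complement} is a torsion-free polycyclic subgroup $N\leq G$ with $N\cap K=1$ and $|G:KN|$ finite. Such a group acts semiregularly on the blocks, with finitely many orbits. If $D$ is the union of one block from each of these orbits, then $\Omega$ is the disjoint union of the sets $uD$, for $u\in N$. Setting $k(u)=(u^{-1}ku)|_D$ identifies $K$ with a group shift in $\Sym(D)^N$, and conjugation by $N$ with the shift action.
\end{notation}

\begin{proposition}\label{prop:complement}
Every group of polycyclic type has a virtual complement.
\end{proposition}

\begin{proof}
By (F1), we may assume that $Q$ is torsion-free and polycyclic. The cosets of $K$ are compact, so Zorn's Lemma gives a minimal closed subgroup $G_0$ with $G_0K=G$. Put $K_0=G_0\cap K$. By the Frattini argument and minimality, every Sylow subgroup of the profinite group $K_0$ is normal. Hence the group $P_B$ induced by $K_0$ on a block $B$ is nilpotent.

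The blocks have bounded size. So there are primes $p_0,\ldots,p_{e-1}$ such that, for every $B$, the series
\[
P_{B,0}=P_B,\qquad P_{B,i+1}=[P_{B,i},P_{B,i}]\,P_{B,i}^{\,p_i}
\]
ends with $P_{B,e}=1$. Let $K_i$ consist of the elements of $K_0$ which induce an element of $P_{B,i}$ on every block $B$. This is a closed normal subgroup of $G_0$, and $K_e=1$.

Suppose that we have found $G_i\leq G_0$ with $G_i\cap K=K_i$ and $|G:G_iK|$ finite. The group $A=K_i/K_{i+1}$ is a closed subgroup of $\prod_BP_{B,i}/P_{B,i+1}$, so its dual is spanned by characters which factor through a single block. As $G_i$ has finitely many orbits on the blocks, this dual is a finitely generated module for $G_i/K_i$.

By Lemma~\ref{lem:module}, the extension $G_i/K_{i+1}$ of $A$ by $G_i/K_i$ splits over a subgroup of finite index. Let $G_{i+1}$ be the preimage in $G_i$ of a complement over that subgroup. Then $G_{i+1}\cap K=K_{i+1}$ and $|G:G_{i+1}K|$ is finite. Finally, $G_e$ is a virtual complement.
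\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $N_0$ be a virtual complement. Passing to a subgroup of finite index, we may assume that $KN_0\trianglelefteq G$. For $g\in G$, the group $gN_0g^{-1}$ is a complement to $K$ in $KN_0$. So, by (P2), we can choose representatives $g_1,\ldots,g_m$ for the cosets of $KN_0$ in $G$ such that each $N_0\cap g_iN_0g_i^{-1}$ has finite index in $N_0$. By (P1), there are periodic elements $c_1,\ldots,c_n\in K$ such that every element of $K$ agrees on $\Delta$ with some $c_j$.

Choose $N$ of finite index in $N_0$ such that $N$ centralises every $c_j$, lies in every $g_iN_0g_i^{-1}$, and satisfies $KN\trianglelefteq G$. Part~$(1)$ holds because $N$ is a virtual complement.

Let $H$ be the normaliser of $N$ in $G$. Since $N=N_0\cap KN$, we have $N_0\leq H$. Also $g_i^{-1}Ng_i\leq N_0\cap KN=N$. Equality holds because these two groups have the same image in $Q$. Thus $g_i\in H$ for all $i$, and $HK=G$.

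Write $g\in G$ as $hk$, with $h\in H$ and $k\in K$. Then $g$ agrees on $\Delta$ with some $hc_j\in H$, which proves~$(3)$. By Lemma~\ref{lem:psv}, $H$ has finite vertex-stabilisers. As $N$ has finitely many orbits, $|H:N|$ is finite, which proves~$(2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We first restate (P3) as a way of patching partial maps.

\begin{lemma}\label{lem:patch}
Assume Notation~\ref{not:K}, and let $N$ be a virtual complement. For each finite $\Delta\subseteq\Omega$ there is a finite union of blocks $\Delta'\supseteq\Delta$ with the following property.

Let $\varphi_u:u\Delta'\to Z$, for $u\in N$, be injective maps into a set $Z$. Suppose that for all $u,v$ there is $k_{uv}\in K$ with $\varphi_v=\varphi_uk_{uv}$ on $u\Delta'\cap v\Delta'$. Then there are $c_u\in K$ and a map $\varphi:\Omega\to Z$ such that $\varphi=\varphi_uc_u$ on $u\Delta$ for every $u$.
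\end{lemma}

\begin{proof}
Choose a finite $F\ni1$ with $\Delta\subseteq FD$, take $F'$ from (P3), and put $\Delta'=F'D$. On the $K$-invariant set $u\Delta'\cap v\Delta'\cap w\Delta'$ we have $\varphi_uk_{uw}=\varphi_w=\varphi_uk_{uv}k_{vw}$. By injectivity, $(k_{uv})$ is an $F'$-cocycle. So $k_{uv}=k_u^{-1}k_v$ on $uFD\cap vFD$, for suitable $k_u\in K$. The maps $\varphi_uk_u^{-1}$, restricted to the sets $uFD$, therefore agree on overlaps and define $\varphi$.
\end{proof}

\begin{notation}\label{not:X}
Let $\Lambda$ be a polycyclic group, $I$ a finite non-empty set and $S$ a finite subset of $\Lambda$. Put $\Omega=\Lambda\times I$, with blocks $\{u\}\times I$. Call a pair $((u,a),(v,b))$ \emph{short} if $u^{-1}v\in S$. Let $X$ be the compact space of colourings of the short pairs with a fixed finite set of colours.

The compact group $W=\Sym(I)^\Lambda$ acts on $\Omega$ block by block, and $\Lambda$ acts by left multiplication. Hence $W\rtimes\Lambda$ acts on $X$. Let $Y$ be the set of $x\in X$ which, for each $\lambda\in\Lambda$, are fixed by some element of $W\lambda$.
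\end{notation}

\begin{proposition}\label{prop:orbits}
The group $W$ has finitely many orbits on $Y$.
\end{proposition}

\begin{proof}
The set $Y$ is $W$-invariant, and it is closed because $W$ is compact. It is therefore enough to show that every $x\in Y$ has a neighbourhood in $Y$ contained in $Wx$.

The stabiliser $G$ of $x$ in $W\rtimes\Lambda$ is of polycyclic type, with kernel $K=G\cap W$. Let $N$ be a virtual complement. Choose a finite union of blocks $\Delta\neq\emptyset$ whose $N$-translates cover $\Omega$ and such that each short pair lies in one of them. Take $\Delta'$ from Lemma~\ref{lem:patch}.

By compactness, there is a finite union of blocks $\Delta_1\supseteq\Delta'$ such that each element of $W$ preserving $x$ on $\Delta_1$ agrees on $\Delta'$ with an element of $K$. Let $\Delta_2$ be the union of the finitely many sets $w\Delta_1$ with $w\in N$ and $w\Delta'\cap\Delta'\neq\emptyset$.

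Suppose that $y\in Y$ agrees with $x$ on the short pairs in $\Delta_2$. For $u\in N$, choose $\widehat u\in Wu$ fixing $y$, and put $\varphi_u=\widehat uu^{-1}\in W$. Then $\varphi_u$ carries the restriction of $x$ to $u\Delta_2$ onto the restriction of $y$ to $u\Delta_2$.

If $u\Delta'$ meets $v\Delta'$, then $u\Delta_1\subseteq u\Delta_2\cap v\Delta_2$. So $\varphi_u^{-1}\varphi_v$ preserves $x$ on $u\Delta_1$, and hence agrees on $u\Delta'$ with an element of $K$. Lemma~\ref{lem:patch} now gives a map $\varphi:\Omega\to\Omega$ which equals $\varphi_uc_u$ on each $u\Delta$, with $c_u\in K$. This map lies in $W$ and carries $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal{B}$ be the set of blocks for $\Aut(\Sigma)$, and let $Q$ be the group induced on $\mathcal{B}$. A transitive subgroup of $Q$ has index at most the order of a block stabiliser. As $Q$ is finitely generated, there are finitely many such subgroups. Choose a torsion-free polycyclic subgroup $\Lambda$ of finite index in $Q$ contained in all of them.

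Let $B_1,\ldots,B_t$ represent the $\Lambda$-orbits on $\mathcal{B}$. The sets $D_u=uB_1\cup\cdots\cup uB_t$, for $u\in\Lambda$, partition $V\Sigma$. Let $S$ be the finite set of $u$ such that $u=1$ or some edge joins $D_1$ to $D_u$. Let $I$ be a set of size $q|D_1|$. These choices depend only on $\Sigma$ and $q$.

Now let $(\Gamma,\sigma)$ be a symmetrical $q$-extension, and identify $\Gamma/\sigma$ with $\Sigma$. Label the vertices lying over $D_u$ arbitrarily by $\{u\}\times I$. Colour each short pair by recording whether it is an edge of $\Gamma$ and whether it lies in a part of $\sigma$. The resulting colouring $x$ determines $(\Gamma,\sigma)$.

A vertex-transitive group preserving $\sigma$ induces a transitive subgroup of $Q$, and this subgroup contains $\Lambda$. Hence $x\in Y$. Colourings in the same $W$-orbit give isomorphic extensions, so Proposition~\ref{prop:orbits} completes the proof.
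\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

\begin{notation}\label{not:charts}
Let $G=\Aut(\Gamma)$, assume Notation~\ref{not:K}, and fix a virtual complement $N$ and a vertex $\alpha$. Write $B(r)$ for the ball of radius $r$ about $\alpha$, and put $|g|=\dist(\alpha,g\alpha)$. We make the following choices in order.
\begin{itemize}
\item $\Delta$ is a finite set such that each ball of radius $1$ lies in an $N$-translate of $\Delta$. The set $\Delta'$ is given by Lemma~\ref{lem:patch}, and $E$ is the finite set $\{u\in N\mid u\Delta'\cap\Delta'\neq\emptyset\}$.
\item $S\ni1$ is the symmetric generating set of a finite presentation of $N$. The integer $m\geq3$ bounds the lengths of the relators and the word lengths of the elements of $E$. Put $\ell=m\max\{|g|\mid g\in SK\}$.
\item $s\geq\ell$ is such that $\Delta'\subseteq B(s)$ and the pointwise stabiliser of $B(s-\ell)$ lies in $K$. This is possible because $K$ is open.
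\item $r>s+\ell$ is such that each rooted automorphism of $B(r-\ell)$ agrees on $B(s)$ with an element of $G$. This is possible by compactness.
\end{itemize}
\end{notation}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $Z$ be a connected graph whose balls of radius $r$ are isomorphic to $B(r)$. A \emph{chart} is a rooted isomorphism $\psi$ from $B(r)$ onto a ball of radius $r$ in $Z$, and its \emph{centre} is $\psi(\alpha)$. We say that a chart $\psi'$ \emph{follows $\psi$ via} $g\in G$ if $|g|\leq\ell$ and $\psi'=\psi g$ on $B(s)$.

\smallskip
\noindent\textsc{Claim 1. }If $|g|\leq\ell$, then every chart is followed via $g$ by some chart. If the centres of $\psi$ and $\psi'$ are within distance $\ell$, then $\psi'$ follows $\psi$ via some $g$, and $\delta(\psi,\psi')=gK$ is well defined. If three charts have centres pairwise within distance $\ell$, then $\delta(\psi,\psi'')=\delta(\psi,\psi')\delta(\psi',\psi'')$.

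\noindent Let $|g_0|\leq\ell$, and let $\chi$ be a chart with centre $\psi(g_0\alpha)$. Then $\chi^{-1}\psi g_0$ is a rooted automorphism of $B(r-\ell)$, so it agrees on $B(s)$ with some $h\in G_\alpha$. Thus $\chi h$ follows $\psi$ via $g_0$, and $\chi$ follows $\psi$ via $g_0h^{-1}$. As $G$ is transitive, this proves both existence statements. The other two statements hold because elements of $G$ which agree on $B(s-\ell)$ lie in the same coset of $K$.~$_\blacksquare$

\smallskip
\noindent\textsc{Claim 2. }There are charts $\psi_u$, for $u\in N$, with $\delta(\psi_u,\psi_v)=u^{-1}vK$ whenever $u^{-1}v\in E$.

\noindent For $x\in S$, call $(\psi,\psi')$ an \emph{$x$-step} if $\delta(\psi,\psi')=xK$. The two centres are then within distance $\ell/m$. By Claim~1, if $j\leq m$ consecutive steps have labels $x_1,\ldots,x_j$, then the value of $\delta$ on the first and last charts is $x_1\cdots x_jK$.

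It follows that the $1$-steps form an equivalence relation. The $x$-steps define a permutation of its classes, with inverse given by the $x^{-1}$-steps, and each relator acts trivially. So $N$ acts on the classes, on the right. Fix a class $C$ and choose $\psi_u\in Cu$. Then $(\psi_u,\psi_{ux})$ is an $x$-step for all $u\in N$ and $x\in S$, and the claim follows from the choice of $m$.~$_\blacksquare$

\smallskip
Put $\varphi_u=\psi_uu^{-1}$ on $u\Delta'$. If $u\Delta'$ meets $v\Delta'$, then Claim~2 gives $k\in K$ with $\psi_v=\psi_uku^{-1}v$ on $B(s)$. Hence $\varphi_v=\varphi_u(uku^{-1})$ on $u\Delta'\cap v\Delta'$. By Lemma~\ref{lem:patch}, there is a map $\varphi:V\Gamma\to VZ$ which equals $\psi_uu^{-1}c_u$ on each $u\Delta$, with $c_u\in K$.

Every vertex $\beta$ lies, together with its neighbours, in some $u\Delta$. The automorphism $u^{-1}c_u$ maps this set into $B(s)$, and $s<r$. So $\varphi$ maps the neighbours of $\beta$ bijectively onto the neighbours of $\varphi(\beta)$. As $Z$ is connected, $\varphi$ is a covering.
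\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Proposition~\ref{prop:growth}, all three theorems apply. This gives~$(3)$. Apply Theorem~\ref{thm:lattice} with $G=\Aut(\Gamma)$ and $\Delta=\{\alpha\}$. Then $H$ is transitive, and $N$ embeds in a virtually nilpotent group. This gives~$(1)$.

For~$(2)$, use (F1) to choose a characteristic subgroup $N_1$ of finite index in $N$ which contains none of the finitely many $n\in N\setminus\{1\}$ with $\dist(\alpha,n\alpha)\leq2r+3$. As $H$ is transitive and normalises $N_1$, the same holds at every vertex. So the quotient map onto the finite graph of $N_1$-orbits is a covering and an isomorphism on balls of radius $r$, and $H$ acts transitively on that graph.

Finally, $\Gamma$ is determined by the finitely presented group $N$, the number of its vertex-orbits, and a finite list of representatives for its edge-orbits. There are countably many such data.
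\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Give $\mathcal{F}$ the topology in which two graphs are close when they have isomorphic large balls. The valencies are bounded, and both vertex-transitivity and the growth bound pass to limits, so $\mathcal{F}$ is compact. By Corollary~\ref{cor:growth}~$(3)$, each member covers all graphs in some neighbourhood of itself. Finitely many of these neighbourhoods exhaust $\mathcal{F}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Every group shift occurs as a kernel on blocks. Let $K\leq P^\Lambda$ be a group shift, and let $\Gamma$ be the lexicographic product of a connected locally finite Cayley graph of $\Lambda$ with the complete graph on $P$. Letting $k\in K$ act by $(u,a)\mapsto(u,k(u)a)$ gives $(\Gamma,K\rtimes\Lambda)\in\mathcal{P}$. If $K$ is infinite, then the vertex-stabilisers are infinite. By Lemma~\ref{lem:psv}, the subgroup $N$ of Theorem~\ref{thm:lattice} then cannot be normal in $G$.
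\end{example}

\begin{example}
The group in Corollary~\ref{cor:growth}~$(1)$ cannot always be taken regular. Let $\Gamma$ be the Cartesian product of the Petersen graph with a grid. The edges lying on $5$-cycles are exactly those in the copies of the Petersen graph, so these copies are blocks for $\Aut(\Gamma)$. In a regular group, the stabiliser of one copy would act regularly on it. This is impossible, since the Petersen graph is not a Cayley graph.
\end{example}

\begin{example}
Proposition~\ref{prop:complement} does not follow merely from $K$ being compact and $G/K$ nilpotent. Let $\Z_p$ be the $p$-adic integers, and define a product on $G=\Z_p\times\Z^2$ by
\[
(z,a,b)(z',a',b')=(z+z'+ab',\,a+a',\,b+b').
\]
Then $K=\Z_p$ is compact, open and normal, and $G/K\cong\Z^2$. A subgroup whose image in $\Z^2$ has finite index contains a commutator of infinite order in $K$. So $G$ has no discrete cocompact subgroup. The faithful action with blocks of bounded size, which makes the modules in Section~\ref{sec:lattice} finitely generated and of prime exponent, is what excludes such groups.
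\end{example}

\begin{thebibliography}{99}
\bibitem{BE} I.~Benjamini and D.~Ellis, On the structure of graphs which are locally indistinguishable from a lattice, \emph{Forum Math. Sigma} \textbf{4} (2016), e31.
\bibitem{Ge} A.~Georgakopoulos, On covers of graphs by Cayley graphs, \emph{European J. Combin.} \textbf{64} (2017), 57--65.
\bibitem{Hall54} P.~Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc. (3)} \textbf{4} (1954), 419--436.
\bibitem{Hall59} P.~Hall, On the finiteness of certain soluble groups, \emph{Proc. London Math. Soc. (3)} \textbf{9} (1959), 595--622.
\bibitem{Ja} A.~V.~Jategaonkar, Integral group rings of polycyclic-by-finite groups, \emph{J. Pure Appl. Algebra} \textbf{4} (1974), 337--343.
\bibitem{KS} B.~Kitchens and K.~Schmidt, Automorphisms of compact groups, \emph{Ergodic Theory Dynam. Systems} \textbf{9} (1989), 691--735.
\bibitem{Ko} K.~Kostousov, Symmetrical $2$-extensions of the $3$-dimensional grid.~I, arXiv:1912.08610.
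\bibitem{Mo} R.~G.~M\"oller, Graphs, permutations and topological groups, arXiv:1008.3062.
\bibitem{NT} E.~A.~Neganova and V.~I.~Trofimov, Symmetrical extensions of graphs, \emph{Izv. Math.} \textbf{78} (2014), 809--835.
\bibitem{PSV} C.~E.~Praeger, P.~Spiga and G.~Verret, Bounding the size of a vertex-stabiliser in a finite vertex-transitive graph, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012), 797--819.
\bibitem{Ro} J.~E.~Roseblade, Applications of the Artin--Rees lemma to group rings, \emph{Symposia Math.} \textbf{17} (1976), 471--478.
\bibitem{dlST} M.~de la Salle and R.~Tessera, Characterizing a vertex-transitive graph by a large ball, \emph{J. Topol.} \textbf{12} (2019), 705--743.
\bibitem{Scott} L.~L.~Scott, Representations in characteristic $p$, \emph{Proc. Sympos. Pure Math.} \textbf{37} (1980), 319--331.
\bibitem{Segal} D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
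\bibitem{ST} N.~Seifter and V.~I.~Trofimov, Automorphism groups of graphs with quadratic growth, \emph{J. Combin. Theory Ser. B} \textbf{71} (1997), 205--210.
\bibitem{TT} R.~Tessera and M.~Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, arXiv:1908.06044.
\bibitem{Tr84} V.~I.~Trofimov, Graphs with polynomial growth, \emph{Math. USSR-Sb.} \textbf{51} (1985), 405--417.
\bibitem{Tr12} V.~I.~Trofimov, Symmetrical extensions of graphs and some other topics in graph theory related with group theory, \emph{Proc. Steklov Inst. Math.} \textbf{279}, suppl.~1 (2012), 107--112.
\bibitem{Tr14} V.~I.~Trofimov, The finiteness of the number of symmetrical $2$-extensions of the $d$-dimensional grid and similar graphs, \emph{Proc. Steklov Inst. Math.} \textbf{285}, suppl.~1 (2014), 169--182.
\end{thebibliography}

\end{document}
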